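# A short proof of the diffusion limit for the edge reconnection model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Röllin and Zhang showed that a dense multigraph whose edges are added, deleted and rewired by preferential attachment converges, as a process, to a Poisson–gamma multigraphon driven by reflected Brownian motion. We give a short proof using only textbook facts. Given its number of edges, the graph is exactly a growing sample from the limiting multigraphons, stopped at a time that is independent of the stopped graph. Comparing this time with its median gives exponential concentration, and a union bound reduces the theorem to Donsker's theorem. We also correct a factor $\sqrt2$ in the original statement.

## 1. The theorem

The definitions are those of Röllin and Zhang [RZ]. All numbering and comments refer to the arXiv version of that paper.

### Multigraphons

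A multigraph on $[n]$ is identified with its adjacency matrix $(z_{ij})$, where $z_{ii}$ is twice the number of loops at $i$. Inequalities between multigraphs are entrywise.

A *multigraphon* $g$ [KR] assigns to each $(x,x')\in(0,1)^2$ a probability distribution $g(x,x')$ on $\mathbb N_0$. The assignment is symmetric and measurable, also along the diagonal, and $g(x,x)$ is supported on the even numbers. To sample the multigraph $\mathbb G(k,g)$, take independent uniform $U_1,\dots,U_k$, and then conditionally independent entries $z_{ij}\sim g(U_i,U_j)$ for $i\le j$. For a multigraph $F$ on $[k]$, put
$$t_F(g)=\mathbb P\big(\mathbb G(k,g)\ge F\big),\qquad t_F^{\rm ind}(g)=\mathbb P\big(\mathbb G(k,g)=F\big).$$

A multigraph $G=(z_{ij})$ on $[n]$ is regarded as the multigraphon that puts unit mass at $z_{\lceil nx\rceil\lceil nx'\rceil}$. Thus $t_F(G)$ is the proportion of maps $\sigma:[k]\to[n]$ with $(z_{\sigma(i)\sigma(j)})_{i,j}\ge F$. In particular, **adding edges to $G$ cannot decrease $t_F(G)$**.

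Enumerate all multigraphs as $F_1,F_2,\dots$. Let $K_{2,r}$ be two vertices joined by $r$ edges, and let $L_r$ be one vertex with $r$ loops. Set
$$d_0(g,g')=\sum_{i\ge1}2^{-i}|t_{F_i}(g)-t_{F_i}(g')|,$$
$$d_{\rm ms}(g,g')=d_0(g,g')+\sum_{r\ge0}|t^{\rm ind}_{K_{2,r}}(g)-t^{\rm ind}_{K_{2,r}}(g')|+\sum_{r\ge0}|t^{\rm ind}_{L_r}(g)-t^{\rm ind}_{L_r}(g')|.$$
Let $\mathcal H$ be the space of multigraphons under $d_{\rm ms}$, with points at distance zero identified. Let $\mathcal D$ be the space of càdlàg paths $[0,\infty)\to\mathcal H$, with the usual Skorokhod metric $d^\circ$. Taking the identity time change in its definition gives, for every $T$,
$$d^\circ(\kappa,\kappa')\le\sup_{s\le T}d_{\rm ms}(\kappa(s),\kappa'(s))+e^{-T}.\tag{1}$$

Fix $\theta>0$. Let $q$ be the quantile function of $\mathrm{Gamma}(\theta,\theta)$, the gamma law with shape $\theta$ and rate $\theta$, which has mean $1$. For $y\ge0$, let $h_y$ be the multigraphon with

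- a $\mathrm{Poisson}(y\,q(x)q(x'))$ number of edges between $x\neq x'$;
- a $\mathrm{Poisson}(y\,q(x)^2/2)$ number of loops at $x$.

### The model

Suppose there are $\ell$ half-edges, of which $D_i$ are at vertex $i\in[n]$. A *preferential draw* selects vertex $i$ with probability
$$\frac{D_i+\theta}{\ell+n\theta}.\tag{2}$$
There are three moves. Loops count as edges.

- **Add.** Add an edge whose ends are two successive preferential draws, counting the first new half-edge in the second draw.
- **Delete.** Delete a uniformly chosen edge.
- **Rewire.** Make a preferential draw, and move an independent, uniformly chosen half-edge to the vertex drawn. If there are no edges, do nothing.

Let $\pi_{n,m}$ be the law of the multigraph obtained from the empty graph on $[n]$ by $m$ additions.

Fix $0<a\le\rho$ and $0<p\le1/2$. The *edge reconnection model* is the following Markov chain $(G_j)_{j\ge0}$ of multigraphs on $[n]$. Write $M_j$ for the number of edges of $G_j$.

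- Initially, $2M_0/n^2\to\rho$ in probability as $n\to\infty$. Given $M_0$, the graph $G_0$ has law $\pi_{n,M_0}$.
- If $2M_j>an^2+1$, we add, delete or rewire with probabilities $p$, $p$, $1-2p$.
- Otherwise we add or rewire with probabilities $2p$, $1-2p$.

**Theorem.** *Fix $c>0$, let $B$ be a standard Brownian motion, and put*
$$\kappa_n(s)=G_{\lfloor cn^4s\rfloor},\qquad Y(s)=a+\big|\rho-a+\sqrt{8pc}\,B(s)\big|.$$
*Then $\kappa_n\Rightarrow(h_{Y(s)})_{s\ge0}$ in $\mathcal D$ as $n\to\infty$.*

This is the main result of [RZ], their Theorem 3.5, with the same hypotheses and topology and with one constant corrected. They take $c=1/p$ and write $2B$, whereas that time scale gives $2\sqrt2\,B$. The discrepancy arises in Step 1 of their proof, where increments of variance $2p$ are normalised as if they had variance $p$. Their limit process is obtained for $c=1/(2p)$. Section 4 shows that the correction is forced.

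## 2. Previous work and what is new

The law $\pi_{n,m}$ was studied by Pittel [P]. Its dense limit was found by Borgs, Chayes, Lovász, Sós and Vesztergombi [BCLSV] for $\theta=1$, and as a multigraphon for all $\theta$ by Ráth and Szakács [RS]. Both papers use the Pólya urn, and [RS] proves that $\pi_{n,m}$ is stationary under rewiring. Ráth [R] described the evolution under rewiring alone. For $\theta=1$, Backhausz and Kunszenti-Kovács [BK] coupled $\pi_{n,m}$ to $\mathbb G(n,h_y)$ through several intermediate models, with polynomially small expected distance. These results do not control all of the roughly $n^4$ steps simultaneously.

The only proof of the theorem that I know is the one in [RZ]. It conditions on the degree sequence and compares five processes in turn. It uses:

- Stirling estimates for subgraph probabilities in the configuration model;
- a conditioned negative binomial representation of the degrees, with a lower bound on the probability of the conditioning event;
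- a local gamma approximation and a maximum degree bound;
- separate concentration inequalities for the degrees and for the matching;
- a convergence criterion in $\mathcal D$, for which completeness of $\mathcal H$ is proved using the representation theorem of [KR].

**The new contribution is a proof that replaces all of this by one application of the bounded differences inequality and a few exact identities.** Its core is Lemma 2, a concentration inequality for $\pi_{n,m}$ that holds for all $n$, $m$ and $\theta$.

The individual devices are known. The Dirichlet mixture description of Pittel's process and the Poissonisation of edge exchangeable graphs appear in Janson [J, Example 7.9 and §4.2]. Vertex exposure for sampled graphs is from Lovász and Szegedy [LS]. Removing a Poissonisation at the cost of a factor 2 for monotone events is familiar from balls and bins [MU, §5.4].

We use the law of large numbers, Scheffé's lemma, Donsker's theorem, the continuous mapping theorem, and the following standard facts.

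- **Gamma variables.** If $\zeta_1,\dots,\zeta_n$ are independent $\mathrm{Gamma}(\theta,\theta)$ variables, their sum $S$ is $\mathrm{Gamma}(n\theta,\theta)$ and is independent of $(\zeta_i/S)_{i\le n}$.
- **Poisson colouring.** Giving the points of a Poisson process i.i.d. colours splits it into independent Poisson processes, with rates proportional to the colour probabilities.
- **Bounded differences** [M]. If $f$ is a function of $n$ independent variables, and changing any one of them changes $f$ by at most $\gamma$, then $\mathbb P(|f-\mathbb Ef|>\varepsilon)\le2e^{-2\varepsilon^2/(n\gamma^2)}$.
- **Converging together** [B, Theorem 3.1]. In a separable metric space, if $V_n\Rightarrow V$ and the distance from $V_n'$ to $V_n$ tends to zero in probability, then $V_n'\Rightarrow V$.

No result of [RZ], and no theorem about graph limits, is used.

## 3. Proof

### 3.1 The graph given its number of edges

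Let $\zeta_1,\dots,\zeta_n$ be independent $\mathrm{Gamma}(\theta,\theta)$ variables, with sum $S$, and put $W_i=\zeta_i/S$. Given $\zeta$, let $X_1,X_2,\dots$ be i.i.d. vertices with distribution $W$. The sequence $X$ is exchangeable. It is also **independent of $S$**, because its conditional law given $\zeta$ depends only on $W$.

Write $\theta^{(r)}=\theta(\theta+1)\cdots(\theta+r-1)$. If the word $x_1\dots x_\ell$ contains each vertex $i$ exactly $D_i$ times, then the independence of $W$ and $S$ gives
$$\mathbb P(X_1=x_1,\dots,X_\ell=x_\ell)=\mathbb E\prod_iW_i^{D_i}=\frac{\prod_i\mathbb E\zeta_i^{D_i}}{\mathbb ES^\ell}=\frac{\prod_i\theta^{(D_i)}}{(n\theta)^{(\ell)}}.$$
Taking ratios shows that, given $X_1,\dots,X_\ell$, the next letter $X_{\ell+1}$ is a preferential draw (2). Hence the multigraph $H_m$ with edges
$$\{X_1,X_2\},\ \{X_3,X_4\},\ \dots,\ \{X_{2m-1},X_{2m}\}$$
has law $\pi_{n,m}$.

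**Lemma 1.** *For every $j$, the conditional law of $G_j$ given $M_j=m$ is $\pi_{n,m}$.*

*Proof.* Apply each move to $H_m$, written as the word $X_1\dots X_{2m}$. Adding appends $X_{2m+1}X_{2m+2}$. Deleting removes one pair of letters. Rewiring replaces one letter by $X_{2m+1}$. The positions affected are chosen independently of $X$. By exchangeability, the three results have laws $\pi_{n,m+1}$, $\pi_{n,m-1}$ and $\pi_{n,m}$.

Given $M_j$, the type of the next move is independent of $G_j$, and it determines $M_{j+1}$. The lemma follows by induction on $j$. ∎

### 3.2 Concentration

Let $0<A_1<A_2<\cdots$ be the points of a rate-one Poisson process independent of $(\zeta,X)$, and put $A_0=0$. Let the $m$-th edge arrive at time
$$\tau_m=2A_m/S^2,$$
and let $\mu_{n,m}$ be the median of $\tau_m$. For $m\ge1$ we have $\tau_m=(2m/n^2)(A_m/m)(n/S)^2$. The last two factors tend to $1$ in probability by the law of large numbers. Therefore
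$$\frac{\mu_{n,m}}{2m/n^2}\longrightarrow1\qquad\text{as }\min(n,m)\to\infty.\tag{3}$$

**Lemma 2.** *For all $n\ge1$, $m\ge0$, $\varepsilon>0$ and every multigraph $F$ on $k$ vertices,*
$$\mathbb P\Big(\big|t_F(H_m)-t_F(h_{\mu_{n,m}})\big|>\varepsilon+k^2/n\Big)\le4e^{-2n\varepsilon^2/k^2}.$$

*Proof.* Write $\mu=\mu_{n,m}$, and let $Q$ be the multigraph of the edges that have arrived by time $\mu$.

Given $\zeta$, edges arrive as a Poisson process of rate $S^2/2$. Each independently joins $i\ne j$ with probability $2W_iW_j$, or is a loop at $i$ with probability $W_i^2$. By Poisson colouring, the edge and loop counts of $Q$ are conditionally independent Poisson variables, with means $\mu\zeta_i\zeta_j$ and $\mu\zeta_i^2/2$. Thus **$Q$ has exactly the law of $\mathbb G(n,h_\mu)$**.

Each injective map $[k]\to[n]$ is therefore counted in $t_F(Q)$ with probability $t_F(h_\mu)$. The proportion of non-injective maps is at most $k^2/n$, so
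$$|\mathbb Et_F(Q)-t_F(h_\mu)|\le k^2/n.$$

We can generate a copy of $Q$ from the $n$ independent blocks $(\zeta_i,U_{i1},\dots,U_{ii})$, where the $U_{ij}$ are independent uniform variables and entry $ij$, for $j\le i$, is a function of $(\zeta_i,\zeta_j,U_{ij})$. Changing block $i$ affects only edges at vertex $i$. At most a proportion $k/n$ of the maps $[k]\to[n]$ hit $i$, so $t_F$ changes by at most $k/n$. Bounded differences gives
$$\mathbb P\big(|t_F(Q)-t_F(h_\mu)|>\varepsilon+k^2/n\big)\le2e^{-2n\varepsilon^2/k^2}.\tag{4}$$

Finally, $Q\ge H_m$ on $\{\tau_m\le\mu\}$, and $Q\le H_m$ on $\{\tau_m\ge\mu\}$. Each of these two events has probability at least $1/2$. Each is independent of $H_m$, because $X$ is independent of $(S,A_m)$. Since $t_F$ is monotone, for every real $u$,
$$\mathbb P(t_F(H_m)>u)\le2\,\mathbb P(t_F(Q)>u),\qquad\mathbb P(t_F(H_m)<u)\le2\,\mathbb P(t_F(Q)<u).$$
Apply these with $u=t_F(h_\mu)\pm(\varepsilon+k^2/n)$ respectively, add, and use (4). ∎

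### 3.3 The number of edges

**Lemma 3.** *The process $Y_n(s)=2M_{\lfloor cn^4s\rfloor}/n^2$ converges weakly to $Y$.*

*Proof.* Put $b=\lfloor(an^2+1)/2\rfloor$. Let $\xi_1,\xi_2,\dots$ be i.i.d. and independent of $M_0$, equal to $1,-1,0$ with probabilities $p,p,1-2p$. The chain $M$ can be realised by
$$M_j=M_{j-1}+\begin{cases}\xi_j,&M_{j-1}>b,\\|\xi_j|,&M_{j-1}\le b.\end{cases}$$
Let $M'$ follow the same recursion, with the same $\xi_j$, from $m_0=\lfloor(\rho n^2+1)/2\rfloor\ge b$.

The two chains take the same step unless $\xi_j=-1$ and exactly one of them is above $b$. In that case their distance $\Delta\ge1$ becomes $|\Delta-2|\le\Delta$. Hence $\sup_j|M_j-M_j'|\le|M_0-m_0|$, which is $o(n^2)$ in probability. So it suffices to treat $M'$.

Comparing transition probabilities, $M'$ has the same law as the process
$$b+|m_0-b+\xi_1+\dots+\xi_j|,\qquad j\ge0.$$
Since $\operatorname{Var}\xi_1=2p$, Donsker's theorem gives $2n^{-2}\sum_{j\le cn^4s}\xi_j\Rightarrow\sqrt{8pc}\,B(s)$ as processes. Also $2b/n^2\to a$ and $2m_0/n^2\to\rho$. The continuous mapping theorem finishes the proof. ∎

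### 3.4 The metric

**Lemma 4.** *The space $\mathcal H$ is separable, and $y\mapsto h_y$ is continuous. For all $K,\varepsilon>0$ there is $\delta>0$ such that*
$$y\le K\ \text{ and }\ d_0(g,h_y)<\delta\quad\Longrightarrow\quad d_{\rm ms}(g,h_y)<\varepsilon.\tag{5}$$

*Proof.* Suppose $d_0(g_i,g)\to0$, that is, $t_F(g_i)\to t_F(g)$ for every $F$. By inclusion–exclusion, each $t_F^{\rm ind}$ is a finite linear combination of densities $t_{F'}$. So $t_F^{\rm ind}(g_i)\to t_F^{\rm ind}(g)$. The totals
$$\sum_rt^{\rm ind}_{L_r}=1,\qquad\sum_rt^{\rm ind}_{K_{2,r}}=(t^{\rm ind}_{L_0})^2$$
also converge to their values at $g$. Scheffé's lemma now gives $d_{\rm ms}(g_i,g)\to0$. (In places [RZ] ignore loops and read $t^{\rm ind}_{K_{2,r}}$ as $t_{K_{2,r}}-t_{K_{2,r+1}}$. The second total is then $1$, and the argument is unchanged.)

Thus $g\mapsto(t_{F_i}(g))_i$ is a homeomorphism of $\mathcal H$ onto a subset of $[0,1]^{\mathbb N}$, so $\mathcal H$ is separable. Each $t_F(h_y)$ is continuous in $y$ by dominated convergence, so $y\mapsto h_y$ is continuous.

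If (5) failed, compactness of $[0,K]$ would give $y_i\to y$ and $g_i$ with $d_0(g_i,h_{y_i})\to0$ and $d_{\rm ms}(g_i,h_{y_i})\ge\varepsilon$. Then both $g_i$ and $h_{y_i}$ would converge to $h_y$ in $d_0$, hence in $d_{\rm ms}$, a contradiction. ∎

### 3.5 Proof of the theorem

Put $Z_n(s)=\mu_{n,M_{\lfloor cn^4s\rfloor}}$. We have $\min_jM_j\ge\min(M_0,b)\to\infty$ in probability. By (3), $\sup_s|Z_n(s)/Y_n(s)-1|\to0$ in probability. Lemma 3 therefore gives $Z_n\Rightarrow Y$. Since $y\mapsto h_y$ is continuous,
$$(h_{Z_n(s)})_{s\ge0}\Rightarrow(h_{Y(s)})_{s\ge0}\quad\text{in }\mathcal D.\tag{6}$$

For each $j$, condition on $M_j$ and apply Lemmas 1 and 2. A union bound then gives, for every $N$ and every $F$ on $k$ vertices,
$$\mathbb P\Big(\max_{0\le j\le N}\big|t_F(G_j)-t_F(h_{\mu_{n,M_j}})\big|>\varepsilon+k^2/n\Big)\le4(N+1)e^{-2n\varepsilon^2/k^2}.\tag{7}$$
Fix $T$ and take $N=\lfloor cn^4T\rfloor$. The right side tends to zero for every $F$ and $\varepsilon$. The $i$-th term of $d_0$ is at most $2^{-i}$, so
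$$\sup_{s\le T}d_0\big(\kappa_n(s),h_{Z_n(s)}\big)\to0\quad\text{in probability}.$$

Because $Z_n\Rightarrow Y$, the variables $\sup_{s\le T}Z_n(s)$ are bounded in probability. By (5), we may therefore replace $d_0$ by $d_{\rm ms}$ in the last display. As $T$ is arbitrary, (1) gives $d^\circ(\kappa_n,h_{Z_n})\to0$ in probability. The theorem follows from (6) and the converging together lemma. ∎

## 4. Remarks

**Longer times and other dynamics.** Inequality (7) uses only the initial conditional law and the fact that the move probabilities depend on the graph through its number of edges alone. It therefore also holds when the addition and deletion probabilities differ. Over $N\ge2$ steps, each density stays within $O_{\mathbb P}(\sqrt{(\log N)/n})$ of its value at $h_{\mu_{n,M_j}}$. This error vanishes whenever $N=e^{o(n)}$.

**The constant is forced.** The function $t_{K_{2,1}}(h_y)=1-\mathbb Ee^{-y\zeta_1\zeta_2}$ is strictly increasing in $y$. So the law of $h_{Y(s)}$ determines the law of $Y(s)$, and hence
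$$\mathbb E(Y(s)-a)^2=(\rho-a)^2+8pcs.$$
No positive coefficient of $B$ other than $\sqrt{8pc}$ gives the same limit.
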